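# The Lie–Rinehart operad without S-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharitonov and Khoroshkin proved that the two-coloured operad of Lie–Rinehart algebras has a quadratic Gröbner basis, and determined its underlying symmetric collection. Their proof uses an order built from quantum monomials and a computer reduction of S-polynomials. We give a short proof that uses neither. Counting vertices orients the axioms, and one evaluation on derivations of a polynomial ring shows that the normal monomials are linearly independent.

## 1. The theorem and what is new

Let $\Bbbk$ be any field. There are two colours: *functions* $f,g,h$ and *vectors* $X,Y,Z$. The operad $\mathsf{LR}$ is generated by a symmetric product $f\cdot g$, a vector-valued product $f\cdot X$, a function-valued action $X(f)$, and an antisymmetric bracket $[X,Y]$. Its relations are associativity of $f\cdot g$, the Jacobi identity, and

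$$X(f\cdot g)=X(f)\cdot g+f\cdot X(g),\qquad [X,f\cdot Y]=f\cdot[X,Y]+X(f)\cdot Y,$$

$$(f\cdot X)(g)=f\cdot X(g),\qquad [X,Y](f)=X(Y(f))-Y(X(f)),\qquad f\cdot(g\cdot X)=(f\cdot g)\cdot X.$$

For every commutative algebra $A$, the pair $(A,\operatorname{Der}A)$ satisfies these relations.

We use the following notation from [KK].

- $\mathsf{DCom}$ is the operad generated by $f\cdot g$ and $X(f)$, subject to associativity and the Leibniz rule for $X(f\cdot g)$. Its function-valued part is $\mathsf{DCom}^1$.
- $\mathsf{Lie}$ is the Lie operad, placed in the vector colour.
- $N_m$ is generated by $m(f,X)=f\cdot X$, subject to $m(f,m(g,X))=0$. It consists of $m$ and the two identities.

**Theorem A** ([KK, Theorem 4.12]).

1. *The operad $\mathsf{LR}$ has a quadratic Gröbner basis, given by its defining relations.*
2. *There is an isomorphism of coloured symmetric collections $\mathsf{LR}\cong N_m\circ(\mathsf{DCom}^1;\mathsf{Lie})$.*

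### Previous work

Theorem A is the result singled out in the abstract of [KK], where it is proved in characteristic zero. I know of no other proof. The proof there orders trees by a three-level extension of Dotsenko's quantum monomials [D] and then applies Buchberger's criterion. The S-polynomials are reduced by a Python script, and an appendix displays eleven representative reductions.

Related free objects were constructed earlier. Hoefel and Livernet [HL] describe free Leibniz pairs. Casas–Ladra–Pirashvili and Kapranov construct free Lie–Rinehart algebras over a fixed commutative algebra; see [K, §2]. We do not use these results.

### What is new

The proof in §§2–4 makes two simplifications.

- **The order is given by counting.** Both Leibniz rules are oriented by counting function-valued vertices and the products on each root-to-leaf path. No quantum monomials are needed.
- **No S-polynomial is formed.** Independence is read off in a pair $(A,\operatorname{Der}A)$, so there are also no axioms to verify for the model.

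The proof uses only the definitions of shuffle monomials and Gröbner bases. It does not assume the known Gröbner bases of the commutative and Lie operads. In §5 we also recover the exact leading monomials of [KK].

Several ingredients are borrowed. Comparing trees by their paths is due to Hoffbeck [H] and Dotsenko–Khoroshkin [DK], and Lemma 1 adapts their argument in the monoid form of [D]. The shape of the normal forms appears in [KK]. Testing normal forms in an algebra is a standard device, used in [KK] for smaller examples. The first-letter argument for Lie monomials is classical [R].

The general Koszulness criterion of [KK] is proved in §6, so that Koszulness of $\mathsf{LR}$ also follows without relying on that paper.

### Conventions

A *monomial* is a rooted tree whose vertices are generators with matching colours and whose leaves are labelled $1,\dots,n$. At each vertex the inputs are ordered by their least leaf labels. Monomials form a basis of the free operad.

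For $\mathsf{LR}$ there are six shuffle generators, because $f\cdot X$ and $X(f)$ each have two planar versions. We write both versions the same way, since the labels determine which is meant.

A total order on monomials is *admissible* if it refines arity and is preserved by shuffle compositions. A set $G$ of relations is a *Gröbner basis* if the leading monomial of every nonzero relation is divisible by the leading monomial of an element of $G$. A monomial is *normal* if it has no such divisor.

All our relations are homogeneous in the number of vertices. Rewriting leading monomials as combinations of smaller ones therefore terminates, and the normal monomials span the operad. Moreover:

> **(N)** If the normal monomials are linearly independent in the operad, then $G$ is a Gröbner basis.

Indeed, suppose a nonzero relation had a normal leading monomial. Rewriting its other terms would give a nontrivial dependence among normal monomials.

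## 2. The order

For a monomial $T$ with $n$ leaves, define:

- $c$, the number of function-valued vertices;
- $p_i$, the number of products, of either kind, on the path from the root to leaf $i$;
- $w_i$, that path itself, written as a word in the letters (generator, left or right input).

Order the letters arbitrarily. Compare words first by length and then lexicographically. Put

$$\operatorname{key}(T)=(c;\ p_1,\dots,p_n;\ w_1,\dots,w_n).$$

For monomials of equal arity, declare $T\succ T'$ when $\operatorname{key}(T)$ is lexicographically **smaller** than $\operatorname{key}(T')$. Thus rewriting will increase the key. Monomials of different arities are compared by arity, and the two identities are ordered arbitrarily.

**Lemma 1.** *This order is admissible.*

*Proof.* The paths determine the tree, so the order is total. We check compatibility with grafting for all trees in the six generators, whether or not their colours match.

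The number $c$ is additive under grafting. Let $u$ stand for either $p$ or $w$. Its entries lie in a monoid (integers under addition, or words under concatenation) whose strict order is preserved by multiplication on both sides. It suffices to show that composing $T$ with a fixed tree $S$ preserves equalities and strict lexicographic inequalities between the sequences $u(T)$.

If $T$ is grafted onto a leaf of $S$, the entries of $u(T)$ acquire a common left factor and keep their relative positions. The other entries do not depend on $T$.

If $S$ is grafted onto a leaf of $T$, each leaf $j$ of $T$ becomes a block $B_j$ of leaves, and $\min B_1<\dots<\min B_n$. An entry in $B_j$ is $u_j(T)$ times a right factor independent of $T$. So equal sequences remain equal, and a first difference at $j$ becomes a first difference at $\min B_j$, in the same direction. ∎

Let $G$ be the set of defining relations, written as the rules below. In (3)–(7), the labels $1,2,3$ are assigned to the three variables in all possible ways. The last column shows that in every case the left side is the leading monomial, up to sign.

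| | Rule | Why the key increases |
|---|---|---|
| (1) | $(f_1\cdot f_3)\cdot f_2$ and $f_1\cdot(f_2\cdot f_3)$ both $\to(f_1\cdot f_2)\cdot f_3$ | Same $c$; $p$ goes from $(2,1,2)$ or $(1,2,2)$ to $(2,2,1)$. |
| (2) | $[X_1,[X_2,X_3]]\to[[X_1,X_2],X_3]-[[X_1,X_3],X_2]$ | Same $c$ and $p$; $w_1$ gets longer. |
| (3) | $X(f\cdot g)\to X(f)\cdot g+f\cdot X(g)$ | Same $c$; $p_X$ goes from $0$ to $1$, and the other $p_i$ remain $1$. |
| (4) | $[X,f\cdot Y]\to f\cdot[X,Y]+X(f)\cdot Y$ | First term: as in (3). Second term: $c$ goes from $0$ to $1$. |
| (5) | $(f\cdot X)(g)\to f\cdot X(g)$ | $c$ goes from $1$ to $2$. |
| (6) | $[X,Y](f)\to X(Y(f))-Y(X(f))$ | $c$ goes from $1$ to $2$. |
| (7) | $f\cdot(g\cdot X)\to(f\cdot g)\cdot X$ | $c$ goes from $0$ to $1$. |

## 3. The normal monomials

A *string* is a monomial $X_{i_1}(\cdots X_{i_k}(f_j)\cdots)$ with $k\ge0$. We write $F$ for a product of strings

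$$F=(\cdots(s_1\cdot s_2)\cdots)\cdot s_r,\qquad r\ge1,$$

in which the least labels of $s_1,\dots,s_r$ increase. We write $L$ for a *comb*

$$L=[\cdots[X_{i_1},X_{i_2}],\dots,X_{i_k}],\qquad k\ge1,\quad i_1=\min(i_1,\dots,i_k).$$

Call the monomials of the forms $F$, $L$ and $F\cdot L$ *standard*.

**Lemma 2.** *Every normal monomial is standard.*

*Proof.* Every vector input belongs to a bracket, an action, or a product $f\cdot X$. By (4), (5) and (7), a vertex $f\cdot X$ can therefore occur only at the root. Removing it if present, we are left with normal monomials that have no such vertex.

If such a monomial is vector-valued, it consists of brackets. By (2), the right input of each bracket is a leaf. So it is a comb.

If it is function-valued, then by (6) the vector input of each action is a leaf. By (3), the function input of an action is never a product. So it is a product of strings, and (1) forces the bracketing and order of $F$. ∎

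## 4. One evaluation

**Lemma 3.** *The standard monomials are linearly independent in $\mathsf{LR}$.*

*Proof.* Fix the arity $n$ and the colours of the inputs and output. Let

$$A=\Bbbk[z_w],$$

where $w$ runs over all words in $1,\dots,n$, including the empty word $\varnothing$. Let $D_i$ be the derivation of $A$ with $D_i(z_w)=z_{iw}$. Evaluate monomials in $(A,\operatorname{Der}A)$ at

$$f_j=z_j,\qquad X_i=D_i.$$

The string $X_{i_1}(\cdots X_{i_k}(f_j)\cdots)$ becomes the variable $z_{i_1\cdots i_kj}$. Hence $F$ becomes a product of variables $z_F$, from which $F$ can be recovered. This settles the function-valued case.

In the vector-valued case, apply the resulting derivation to $z_\varnothing$. Expanding commutators inductively by $[L,D]=LD-DL$ gives

$$(F\cdot L)(z_\varnothing)=z_F\Big(z_{i_1\cdots i_k}+\sum\pm z_w\Big),$$

where each $w$ is a rearrangement of $i_1\cdots i_k$ that does not begin with its least letter. If $F$ is absent, read $z_F=1$.

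In every term, exactly one variable has an index made entirely of vector labels, and the other variables determine $F$. If that index begins with its least letter, it determines $L$. Thus $z_Fz_{i_1\cdots i_k}$ has coefficient $1$ for this standard monomial and coefficient $0$ for every other. ∎

**Proof of Theorem A.** By Lemmas 2 and 3, the normal monomials are linearly independent. By (N), the quadratic set $G$ is a Gröbner basis. This proves part 1. The same lemmas show that the standard monomials form a basis of $\mathsf{LR}$.

For part 2, the definition of $N_m$ gives

$$N_m\circ(\mathsf{DCom}^1;\mathsf{Lie})=\big(\mathsf{DCom}^1;\ \mathsf{Lie}\oplus(\mathsf{DCom}^1\otimes\mathsf{Lie})\big),$$

where $\otimes$ includes the sum over all splittings of the set of inputs. Map this collection to $\mathsf{LR}$ by the natural maps on $\mathsf{DCom}^1$ and $\mathsf{Lie}$, and by $a\otimes b\mapsto a\cdot b$. This map commutes with relabelling the inputs.

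Rules (1) and (3) hold in $\mathsf{DCom}$, so rewriting shows that the $F$ span $\mathsf{DCom}^1$. Rule (2) likewise shows that the $L$ span $\mathsf{Lie}$. Our map therefore sends the spanning family $F,\ L,\ F\otimes L$ bijectively to the basis $F,\ L,\ F\cdot L$. It is an isomorphism. ∎

In particular, $\mathsf{DCom}$ embeds in $\mathsf{LR}$. The generating series also follows. Let $t_1$ mark functions and $t_2$ mark vectors. Strings have exponential generating series $t_1/(1-t_2)$, and combs have series $-\log(1-t_2)$. So the series of $\mathsf{LR}$ is

$$\Big(e^{t_1/(1-t_2)}-1;\ -\log(1-t_2)\,e^{t_1/(1-t_2)}\Big).$$

## 5. Recovering the leading monomials of [KK]

Theorem A does not prescribe an order. The leading monomials listed in [KK] agree with ours except for the Jacobi identity, where they take $[[X_1,X_2],X_3]$.

Reversing the comparison of words in §2 produces exactly their list, and the proof of Lemma 1 still applies.

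**Proposition.** *The set $G$ is a Gröbner basis for every admissible order with that list of leading monomials.*

*Proof.* Lemma 2 holds with combs replaced by the bracket monomials not divisible by $[[X_1,X_2],X_3]$. These have the form

$$[\cdots[X_{\min},B_1],\dots,B_r],$$

where the $B_j$ are of the same kind and their least labels decrease. Their number $\ell_k$ on $k$ labels therefore satisfies

$$\ell_k=\sum_\pi\prod_{B\in\pi}\ell_{|B|},$$

where $\pi$ runs over the set partitions of $k-1$ labels.

By induction, $\ell_{|B|}=(|B|-1)!$ is the number of cyclic permutations of $B$. The sum then counts permutations of $k-1$ labels by their cycles. So $\ell_k=(k-1)!$, which is the number of combs.

In each component, the new normal monomials thus span $\mathsf{LR}$ and are no more numerous than the basis of §4. They are independent, and (N) applies. ∎

## 6. The general Koszulness criterion

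The argument in this section is the filtration of Priddy [P] and Hoffbeck [H], and I claim no new idea for it. It is arranged so that one count gives both conclusions.

We use the usual bar, cobar and quadratic dual constructions [LV, vdL]. Suspensions are omitted, since they affect only signs and degree shifts. As in [KK], an operad $\mathcal P$ is *Koszul* if the cobar construction on its Koszul dual cooperad resolves $\mathcal P$. The *weight* of a monomial is its number of vertices.

**Theorem B** ([KK, Theorem 3.12]). *Let $\mathcal P$ be a coloured operad with finitely many generators, all of positive arity, and with a quadratic Gröbner basis. Then $\mathcal P$ is Koszul, and $\mathcal P^!$ has a quadratic Gröbner basis for the order reversed within each arity and weight.*

*Proof.* Fix the arity, colours and weight, so that there are finitely many monomials. Call an internal edge of a monomial *bad* if the two-vertex divisor it spans is a leading monomial. Call it *good* otherwise. A monomial is normal exactly when all its internal edges are good.

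The bar complex of $\mathcal P$ has a basis of trees whose vertices are decorated by normal monomials of positive weight. Substitute the decorations into the tree. This identifies the basis with the pairs $(T,U)$, where $T$ is a monomial and $U$ is any set of its good edges. The set $U$ records the edges inside the decorations. Grade the complex by $|U|$.

The differential of $(T,U)$ is a signed sum over internal edges $e\notin U$. A good edge contributes $\pm(T,U\cup\{e\})$. A bad edge creates a decoration that must be rewritten, so it contributes only pairs $(T',U')$ with $T'\prec T$. The order on $T$ therefore gives a finite filtration by subcomplexes.

Consider the successive quotient belonging to $T$. If $T$ has a good edge $e$, adding $e$ matches the sets $U$ not containing $e$ with those containing it. The quotient is then the cone of an isomorphism, so it is acyclic. If $T$ has no good edge, the quotient is $\Bbbk$ in degree $0$. The long exact sequences give

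$$H^s=0\quad(s>0),\qquad \dim H^0=\#\{T:\ T\text{ has no good edge}\}.\tag{$*$}$$

Let $R$ be the space of quadratic relations. The transpose of the differential from degree $0$ to degree $1$ inserts an element of $R^\perp$ at one edge of a tree in the dual generators. Its cokernel is $\mathcal P^!$ by definition. So $(*)$ computes the dimension of $\mathcal P^!$.

Row reduction gives a basis of $R$ of the form

$$b-\sum_{g\prec b}\lambda_{bg}\,g,$$

where $b$ and $g$ denote two-vertex monomials with a bad and a good edge, respectively. Hence $R^\perp$ has the basis

$$g^\vee+\sum_{b\succ g}\pm\lambda_{bg}\,b^\vee .$$

In the reversed order, its leading monomials are the $g^\vee$. Its normal monomials are therefore the duals of the monomials with no good edge. They span $\mathcal P^!$, and by $(*)$ they form a basis. By (N), this basis of $R^\perp$ is a quadratic Gröbner basis of $\mathcal P^!$.

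We may now apply $(*)$ to $\mathcal P^!$. The transpose of its bar complex is the cobar construction on the Koszul dual cooperad of $\mathcal P$. The homology of that transpose is concentrated in degree $0$, where it is $(\mathcal P^!)^!=\mathcal P$. Thus $\mathcal P$ is Koszul. ∎

**Corollary.** *The Lie–Rinehart operad is Koszul, and its Koszul dual has a quadratic Gröbner basis.*
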